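\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dobs}{\operatorname{diam}_{\operatorname{obs}}}

\begin{document}

\title[Ollivier curvature, isoperimetry, and Perron's method]
{Ollivier curvature, isoperimetry, and concentration via Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M\"unch's inequality between
isoperimetry and concentration for reversible Markov chains with non-negative
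Ollivier curvature. We take a maximal Lipschitz subsolution of an obstacle
problem and test its Laplacian against one exponential function. Neither the
Laplacian separation principle nor a discrete chain rule is needed. The
argument yields a stronger inequality whose leading constant is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the main isoperimetric inequality of M\"unch
\cite[Theorem~6.1]{M}. It states that on a finite reversible Markov chain with
non-negative Ollivier curvature,
\begin{equation}\label{eq:Munch}
|\partial W| \geq P_0\,\frac{(m(W)\wedge\eps)\log(1/\eps)}{6\,\dobs^{(\eps)}}
\qquad\text{whenever } m(W)\leq\tfrac12 \text{ and } 0<\eps\leq\tfrac18 .
\end{equation}
Here $m$ is the invariant measure, $P_0$ is the smallest jump rate weighted by
the squared edge length, and the observable diameter $\dobs^{(\eps)}$ measures
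how far apart two sets of mass $\eps$ can be.

Let us recall the background. Isoperimetric inequalities imply concentration
of measure in great generality. Milman \cite{Mi09,Mi10} proved the converse on
manifolds with non-negative Ricci curvature, and Ledoux \cite{L} gave semigroup
proofs. Erbar and Fathi \cite{EF} asked for analogues on Markov chains.
Inequality \eqref{eq:Munch} provides one for the curvature of Ollivier
\cite{O}.

The proof in \cite{M} has three parts.
\begin{itemize}
\item The Laplacian separation principle \cite[Theorem~5.1]{M}, which extends
work of Hua and M\"unch \cite{HM}, gives a solution of the eikonal equation
whose Laplacian is constant on a cut set. It is proved by three nested
optimization problems for extremal Lipschitz extensions.
\item Two approximate chain rules \cite[Lemmas~5.2 and~5.3]{M}, based on
Taylor expansion, control the Laplacian of concave functions of this solution.
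\item A case distinction on the size of the unknown constant leads to
\eqref{eq:Munch}.
\end{itemize}
Li and M\"unch \cite{LM} later derived the separation principle from a
convergence theorem for non-linear Markov chains. Brena, Hutchcroft and M\"unch
\cite[Appendix~A]{BHM} give an account of the method on graphs of bounded
degree, again using the separation principle and a Taylor estimate.

\subsection{Main results}

In Theorem~\ref{thm:main}, we show that for every non-empty set $W$ and every
$\eps\in(0,1)$,
\begin{equation}\label{eq:main}
\dobs^{(\eps)}\cdot\frac{|\partial W|}{m(W)}
\geq P_0\log\frac{1-\eps}{m(W)+\eps}.
\end{equation}
This contains \eqref{eq:Munch}, with $2$ in place of $6$ and in the same
generality (Corollary~\ref{cor:Munch}). The factor $P_0$ in \eqref{eq:main}
cannot be replaced by $cP_0$ for any $c>1$.

In Section~\ref{sec:diam}, the same argument gives the isoperimetric and
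log-Sobolev diameter bounds of \cite{M}. The results of \cite{M} on positive
curvature are independent of \eqref{eq:Munch} and are not discussed here.

\subsection{The method}

We keep from \cite{M} the plan of finding a function with unit slope and
bounded Laplacian, and of examining it between two quantiles. The monotonicity
of the Laplacian along edges of unit slope and the exponential profile are also
used there. The simplification comes from two observations.
\begin{itemize}
\item The Laplacian need not be constant anywhere. A one-sided bound is enough,
and the classical method of Perron produces it by changing the function at one
vertex at a time (Lemma~\ref{lem:Perron}). The statement of this lemma is a
weak form of the separation principle. To our knowledge, its proof is new.
\item The exponential is better used as a test function than placed inside the
Laplacian. Summation by parts is exact on graphs, so the chain rules reduce to
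$e^s\geq 1+s$, and no cases arise (Lemma~\ref{lem:growth}).
\end{itemize}
The proof of \eqref{eq:main} consists of these two lemmas and the choice of a
quantile. It relies on no outside result.

\section{Setup and notation}

We work in the setting of \cite{M}. A \emph{reversible metric Markov chain}
$G=(V,P,d)$ consists of the following data.
\begin{itemize}
\item A finite set $V$ with at least two elements.
\item Jump rates $P:V^2\to[0,\infty)$ such that $m(x)P(x,y)=m(y)P(y,x)$ for a
positive probability measure $m$. We write $x\sim y$ if $x\neq y$ and
$P(x,y)>0$, and we assume that this graph is connected.
\item A path metric $d$ on this graph, with arbitrary positive edge lengths.
\end{itemize}
Let $\Lip(1)$ be the set of $1$-Lipschitz functions on $(V,d)$. Since $d$ is a
path metric, the Lipschitz condition only has to be checked on edges. We put
\[
\Delta f(x)=\sum_y P(x,y)\bigl(f(y)-f(x)\bigr),\qquad
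\langle f,g\rangle=\sum_x f(x)g(x)m(x).
\]
The closure $\cl(B)$ of $B\subset V$ consists of $B$ and all neighbors of $B$.
The quantities in \eqref{eq:Munch} are
\[
|\partial W|=\sum_{x\in W,\,y\notin W}m(x)P(x,y)d(x,y),\qquad
P_0=\min_{x\sim y}P(x,y)d(x,y)^2,
\]
\[
\dobs^{(\eps)}=\max\{d(A,B): m(A)\geq\eps,\ m(\cl(B))\geq\eps\}.
\]
By reversibility, we can sum by parts:
\begin{equation}\label{eq:Green}
\langle\Delta f,g\rangle
=\sum_{x,y:\,f(y)<f(x)}m(x)P(x,y)\bigl(f(x)-f(y)\bigr)\bigl(g(y)-g(x)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:flux}
\langle\Delta f,1_W\rangle\leq|\partial W|\qquad\text{for all } f\in\Lip(1).
\end{equation}

We call a vertex $x$ \emph{steep} for $f$ if it has a neighbor $y$ with
$f(y)=f(x)-d(x,y)$. As in \cite{M}, we use the Laplacian form of Ollivier
curvature from \cite{MW}. That is, $G$ has \emph{non-negative Ollivier
curvature} if for all $f\in\Lip(1)$ and all $x\sim y$,
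\begin{equation}\label{eq:curv}
f(y)=f(x)-d(x,y)\quad\Longrightarrow\quad\Delta f(y)\geq\Delta f(x).
\end{equation}

\section{Non-negative curvature and isoperimetry}

The intuition is as follows. We look for a substitute $f$ for the distance to
$W$ whose Laplacian is essentially at most $|\partial W|/m(W)$. Such a bound
limits the rate at which the sublevel sets of $f$ can grow. Concentration, on
the other hand, forces them to grow from mass $\eps$ to mass $1-\eps$ within
distance $\dobs^{(\eps)}$.

\subsection{Eikonal equation and Perron's method}

The next lemma is the only step which uses curvature.

\begin{lemma}\label{lem:Perron}
Let $G$ have non-negative Ollivier curvature. Let $W\subset V$ and $C>0$, and
suppose that no function in $\Lip(1)$ has Laplacian at least $C$ throughout
$W$. Then there is $f\in\Lip(1)$ such that $\Delta f\leq C$ on $V$ and every
vertex outside $W$ is steep for $f$.
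\end{lemma}

\begin{proof}
Let
\[
F=\{f\in\Lip(1): \text{each } x\in W \text{ satisfies } f(x)\leq0
\text{ or } \Delta f(x)\geq C\}.
\]
This set is closed and contains $0$. By assumption, each of its elements is
non-positive somewhere, and so is bounded above by $\diam(V)$. Hence some
$f\in F$ maximizes $\sum_x f(x)$.

We claim that $x$ is steep if $x\notin W$ or $\Delta f(x)>C$. Otherwise, raise
$f(x)$ slightly. The function stays in $\Lip(1)$ because $x$ is not steep. The
constraint at $x$ is either absent or still satisfied. At all other vertices,
the value is unchanged and the Laplacian does not decrease. So we remain in
$F$, contradicting maximality.

If $\{\Delta f>C\}$ were non-empty, we could pick a vertex in it with the least
value of $f$. This vertex is steep by the claim. By \eqref{eq:curv}, it has a
neighbor in $\{\Delta f>C\}$ with a smaller value of $f$, a contradiction.
\end{proof}

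\subsection{Volume growth via summation by parts}

We next turn the Laplacian bound into a growth bound for sublevel sets.

\begin{lemma}\label{lem:growth}
Let $C>0$ and $a\leq b$, and let $f\in\R^V$ satisfy $\Delta f\leq C$ on $V$.
Let $U\subset\{f\leq b\}$ be a set of steep vertices such that $f\geq a$ on
$\cl(U)$. Then
\[
m(f\leq b)\leq e^{C(b-a)/P_0}\,m\bigl(\{f\leq b\}\setminus U\bigr).
\]
\end{lemma}

\begin{proof}
Let $\beta=C/P_0$, and let $u=e^{\beta(b-\bar f)}$, where
$\bar f=(f\vee a)\wedge b$. Each $x\in U$ has a neighbor $y$ with
$a\leq f(y)=f(x)-d(x,y)$. For this neighbor, $u(y)=e^{\beta d(x,y)}u(x)$, and
thus
\[
P(x,y)\bigl(f(x)-f(y)\bigr)\bigl(u(y)-u(x)\bigr)
\geq\beta P(x,y)d(x,y)^2u(x)\geq Cu(x).
\]
Now use \eqref{eq:Green} with $g=u-1\geq0$. All its terms are non-negative,
since $u$ is a non-increasing function of $f$. Keeping one term for each
$x\in U$, we get
\[
C\langle u,1_U\rangle\leq\langle\Delta f,u-1\rangle
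\leq C\bigl(\langle u,1\rangle-1\bigr).
\]
As $u=1$ on $\{f>b\}$ and $u\leq e^{\beta(b-a)}$ everywhere, it follows that
\[
1\leq\langle u,1_{V\setminus U}\rangle
\leq m(f>b)+e^{\beta(b-a)}\,m\bigl(\{f\leq b\}\setminus U\bigr).\qedhere
\]
\end{proof}

\subsection{Isoperimetry and observable diameter}

We are ready to prove the main result.

\begin{theorem}\label{thm:main}
Let $G=(V,P,d)$ be a reversible metric Markov chain with non-negative Ollivier
curvature. For every non-empty $W\subset V$ and every $\eps\in(0,1)$,
\[
\dobs^{(\eps)}\cdot\frac{|\partial W|}{m(W)}
\geq P_0\log\frac{1-\eps}{m(W)+\eps}.
\]
\end{theorem}

\begin{proof}
Write $R=\dobs^{(\eps)}$ and fix $C>|\partial W|/m(W)$. By \eqref{eq:flux},
the assumption of Lemma~\ref{lem:Perron} holds. Let $f$ be the resulting
function.

Let $b$ be the largest number with $m(f\geq b)\geq\eps$, so that
$m(f\leq b)>1-\eps$. Every vertex of $B=\{f<b-R\}$ has distance greater than
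$R$ from $\{f\geq b\}$. Hence $m(\cl(B))<\eps$ by the definition of $R$.

The set $U=\{f\leq b\}\setminus(W\cup\cl(B))$ consists of steep vertices, and
$\cl(U)$ does not meet $B$. So Lemma~\ref{lem:growth} applies with $a=b-R$ and
gives
\[
1-\eps\leq e^{CR/P_0}\bigl(m(W)+\eps\bigr).
\]
Take logarithms and let $C$ decrease to $|\partial W|/m(W)$.
\end{proof}

Only a numerical comparison is needed to recover \eqref{eq:Munch}.

\begin{corollary}\label{cor:Munch}
Let $G$ have non-negative Ollivier curvature. If $m(W)\leq\frac12$ and
$0<\eps\leq\frac18$, then
\[
|\partial W|\geq P_0\,\frac{(m(W)\wedge\eps)\log(1/\eps)}{2\,\dobs^{(\eps)}}.
\]
\end{corollary}

\begin{proof}
The function $\varphi(t)=t\log\frac{1-\eps}{t+\eps}$ vanishes at $0$, and it is
concave as $\varphi''(t)=-(t+2\eps)/(t+\eps)^2$. Since $\eps\leq\frac18$, we
have
\[
\varphi(\eps)\geq\eps\log\frac{7}{16\eps}\geq\frac\eps2\log\frac1\eps
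\qquad\text{and}\qquad
\varphi\Bigl(\frac12\Bigr)\geq\frac12\log\frac75\geq\frac{\log8}{16}
\geq\frac\eps2\log\frac1\eps .
\]
By concavity, $\varphi(t)\geq\frac12(t\wedge\eps)\log(1/\eps)$ on
$[0,\frac12]$. Theorem~\ref{thm:main} says that
$\dobs^{(\eps)}|\partial W|\geq P_0\,\varphi(m(W))$. Applied to a vertex of
least mass, it also shows that $\dobs^{(\eps)}>0$.
\end{proof}

With $\eps=\frac18$ and $\log\frac75>\frac13$, Theorem~\ref{thm:main} also
bounds the Cheeger constant:
\[
\min_{0<m(W)\leq1/2}\frac{|\partial W|}{m(W)}\geq\frac{P_0}{3\,\dobs^{(1/8)}}.
\]
The corresponding constant in \cite[Corollary~6.3]{M} is $12$.

\begin{remark}
Biased birth--death chains, which \cite{M} names as asymptotically sharp
examples, show that the leading constant in Theorem~\ref{thm:main} is optimal.
Take $V=\{0,\dots,n\}$ with unit edge lengths, $P(k,k+1)=1$ and
$P(k+1,k)=q>1$. Then $P_0=1$ and $m(k)$ is proportional to $q^{-k}$. If
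$f\in\Lip(1)$ and $f(k+1)=f(k)+1$, then
$\Delta f(k)\geq1-q\geq\Delta f(k+1)$. Applying this to $\pm f$ gives
\eqref{eq:curv}.

Let $W=\{k\geq n-\sqrt n\}$ and $\eps=m(W)$. As $n\to\infty$, the left side of
\eqref{eq:main} is at most $(q-1+o(1))\,n$, while the right side is
$(\log q+o(1))\,n$. Finally, $(q-1)/\log q\to1$ as $q\to1$.
\end{remark}

\section{Non-negative curvature and diameter bounds}\label{sec:diam}

This section is not needed for the main theorem. It shows that the two lemmas
also give the diameter estimates of \cite{M}.

\subsection{Isoperimetry and diameter of subsets}

\begin{theorem}\label{thm:diam}
Let $G$ have non-negative Ollivier curvature, and let
$\emptyset\neq W\subsetneq V$. Then
\[
\frac{|\partial W|}{m(W)}\geq
\frac{P_0}{\diam(\cl(V\setminus W))}\log\frac1{m(W)}.
\]
\end{theorem}

\begin{proof}
Let $C$ be any constant to which Lemma~\ref{lem:Perron} applies, and let $f$ be
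the resulting function. Use Lemma~\ref{lem:growth} with $U=V\setminus W$, and
with $a$ and $b$ the minimum and maximum of $f$ on $\cl(U)$. Since
\[
m(\{f\leq b\}\setminus U)=m(f\leq b)-m(U)\leq m(f\leq b)\,m(W),
\]
we obtain
\begin{equation}\label{eq:diam}
C\cdot\diam(\cl(V\setminus W))\geq C(b-a)\geq P_0\log\frac1{m(W)}.
\end{equation}
By \eqref{eq:flux}, every $C>|\partial W|/m(W)$ is allowed.
\end{proof}

In particular, the log-Cheeger constant is at least $P_0/\diam(V)$, which
improves the bound in \cite{M} by a factor of $24$. Exchanging $W$ with its
complement and using $-\log(1-t)\geq t$, we also recover
\cite[Theorem~6.8]{M}, namely
\[
|\partial W|\geq\frac{P_0}{\diam(\cl(W))}\,m(W)\bigl(1-m(W)\bigr).
\]

\subsection{Dirichlet eigenvalues and log-Sobolev inequality}

For $\emptyset\neq W\subsetneq V$, let $\lambda_W$ be the minimum of
$-\langle\Delta g,g\rangle$ over all $g$ which vanish outside $W$ and satisfy
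$\langle g,g\rangle=1$.

\begin{theorem}\label{thm:FK}
Let $G$ have non-negative Ollivier curvature, and let
$\emptyset\neq W\subsetneq V$. Then
\[
\lambda_W\geq\frac{P_0}{\diam(V)^2}\log\frac1{m(W)}.
\]
\end{theorem}

\begin{proof}
Let $g$ be a minimizer. Passing to $|g|$, we may assume $g\geq0$. Then
$\Delta g\geq-\lambda_Wg$ on $V$, with equality on $W$. Suppose that
$f\in\Lip(1)$ has $\Delta f\geq C$ on $W$. After adding a constant,
$-\diam(V)\leq f\leq0$, and therefore
\[
C\langle1,g\rangle\leq\langle\Delta f,g\rangle=\langle f,\Delta g\rangle
\leq\lambda_W\diam(V)\langle1,g\rangle .
\]
So Lemma~\ref{lem:Perron} applies to every $C>\lambda_W\diam(V)$, and
\eqref{eq:diam} finishes the proof.
\end{proof}

The log-Sobolev constant $\alpha$ is the largest number such that
$\alpha\langle g^2,\log g^2\rangle\leq-\langle\Delta g,g\rangle$ whenever
$\langle g,g\rangle=1$. Hermon and Peres \cite[Theorem~1.2]{HP} proved that
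every finite irreducible reversible chain satisfies
\[
\alpha\geq\frac1{17}\min_{0<m(W)\leq1/2}\frac{\lambda_W}{\log(1/m(W))}.
\]
They state this for stochastic $P$, which is no restriction as both sides scale
linearly with the rates. Together with Theorem~\ref{thm:FK}, this gives
\[
\alpha\geq\frac{P_0}{17\diam(V)^2}
\]
under non-negative Ollivier curvature. This is \cite[Corollary~5.5]{M} with an
explicit constant.

\end{document}
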